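\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}

\title[A doubling proof of the Kalai--Kleitman bound]
{A doubling proof of the quasi-polynomial bound\\ for diameters of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove by a single induction, with no recurrence to solve, that a
$d$-dimensional polyhedron with $n$ facets has graph diameter less than
$n^{\log d+1}$.
\end{abstract}

\maketitle

In this note a \emph{polyhedron} is a convex polyhedron with at least one
vertex. It need not be bounded or simple. Its vertices and bounded edges form
its \emph{graph}. For $n\ge d\ge1$, write $\Delta(d,n)$ for the largest diameter
of such a graph when the polyhedron has dimension $d$ and $n$ facets. Faces are
nonempty, a polyhedron counts as a face of itself, and logarithms are to base~$2$.

Hirsch's conjecture of 1957, that $\Delta(d,n)\le n-d$, was refuted by Klee and
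Walkup \cite{KW} for unbounded polyhedra and by Santos \cite{S1} for polytopes.
According to \cite{CW}, OpenAI has recently announced examples that rule out any
polynomial bound.

In 1992 Kalai and Kleitman \cite{KK} proved that $\Delta(d,n)\le n^{\log d+2}$.
They derived this from the recurrence
\[
\Delta(d,n)\le\Delta(d-1,n-1)+2\Delta(d,\lfloor n/2\rfloor)+2 .
\]
Kalai \cite{K} lowered the exponent to $\log d+1$. Todd \cite{T} obtained
$(n-d)^{\log d}$, and Sukegawa \cite{Su} and Liu, Ge and Ye \cite{LGY} went
further, all by a closer analysis of the same recurrence. We do not recover these
last three bounds.

The simplest earlier proof we know, and the closest to ours, is that of
Eisenbrand, H\"ahnle, Razborov and Rothvo\ss{} \cite{EHRR}; see also
\cite[Lemma 3.11 and Theorem 3.12]{S2} and the recent version in
\cite[\S2]{BM}. It reduces to simple polyhedra and passes to an abstract family
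of sets arranged in layers. It then cuts off the longest initial and final runs
of layers that use at most half of the facets. This gives a recurrence in $d$ and
$n$, which is iterated in $d$ and solved by induction on $n$.

Our aim is to give a proof that needs none of these steps. We keep two ideas
from the earlier ones. From \cite{KK} comes the observation that two regions
either touch a common facet, which lowers the dimension, or divide the facets
between them. From \cite{EHRR} comes the observation that the distances from a
fixed vertex to the vertices of a face fill an interval. The change is that we
prescribe the length of an interval and count facets, where the earlier proofs
prescribe the number of facets and estimate a length. One choice of a face then
replaces the whole descent through the dimensions, and shows that an interval
$2d$ times as long forces twice as many facets. This may be viewed as an inverse
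form of the iterated recurrence in \cite{S2}, proved directly.

We use only two textbook facts about a polyhedron $P$ (see, e.g., \cite{Sch}).
\begin{itemize}
\item[(a)] Every face of $P$ is a polyhedron, and its graph is a connected
subgraph of the graph of $P$.
\item[(b)] Every proper face of $P$ is an intersection of facets of $P$. In
particular, every facet of a face $F$ equals $F\cap H$ for some facet $H$ of $P$.
\end{itemize}

\begin{theorem}
For all $n\ge d\ge1$,
\[
\Delta(d,n)<n^{\log d+1}.
\]
In particular, $\Delta(d,n)\le n^{\log d+2}$.
\end{theorem}

\begin{proof}
Suppose that the vertices of a polyhedron are given integer \emph{levels}, with
adjacent vertices differing in level by at most $1$. Let $I=[a,b]$ have integer
endpoints. A face \emph{meets} $I$ if it has a vertex with level in $I$. It
\emph{spans} $I$ if it has a vertex of level at most $a$ and a vertex of level at
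least $b$. By (a), a face that spans $I$ has a vertex at every level in $I$.

\begin{claim}
Let $P$ have dimension at most $d$, and let $k\ge0$ be an integer. If $P$ spans
an interval $I$ of length $(2d)^k$, then at least $2^{k+1}$ facets of $P$
meet~$I$.
\end{claim}

We use induction on $k$. For $k=0$ there are two distinct vertices with levels in
$I$, and by (b) each lies on a facet that misses the other.

Let $k\ge1$ and $m=(2d)^{k-1}$, and shift the levels so that $I=[-dm,dm]$. Take
the least integer $j\ge1$ such that
\[
\text{some face $F$ of $P$ of dimension at most $j$ spans } [-jm,jm].
\]
Then $j\le d$, because $P$ spans $I$. Also $j\ge2$, because $F$ has at least
three vertices. Consider the two end pieces
\[
L=[-jm,\,-(j-1)m],\qquad R=[(j-1)m,\,jm].
\]
They have length $m$ and $F$ spans both. By induction, applied to $F$ with the
same levels, each of them is met by at least $2^k$ facets of $F$. No facet of $F$
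meets both: it would have dimension at most $j-1$ and span $[-(j-1)m,(j-1)m]$,
against the choice of $j$. So at least $2^{k+1}$ facets of $F$ meet $I$. By (b)
they are the intersections of $F$ with distinct facets of $P$, and these also
meet $I$. This proves the claim.

Now let $P$ have dimension $d$ and $n$ facets, and take as levels the distances
from any one vertex. Put $k=\lfloor\log n\rfloor$. Since $2^{k+1}>n$, the claim
shows that $P$ does not span $[0,(2d)^k]$. Hence every distance is less than
$(2d)^k\le(2d)^{\log n}=n^{\log d+1}$.
\end{proof}

\end{document}
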